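\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lem}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[Theorem]{Example}

\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Oq}{\mathcal{O}_q}
\newcommand{\Ul}{U_q(\mathfrak{l}_S)}
\newcommand{\Uls}{U_q(\mathfrak{l}^{\,\mathrm{s}}_S)}
\newcommand{\act}{\triangleright}
\newcommand{\ant}{\mathcal{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\adel}{\overline{\partial}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Bimodule connections from a twisted Leibniz rule]{Bimodule Connections for Relative Line Modules\\ from a Twisted Leibniz Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L87, 81R60, 17B37, 16T05}

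\begin{abstract}
Carotenuto and \'O~Buachalla proved that the covariant connection of a relative line module over an irreducible quantum flag manifold is a bimodule connection, and that its bimodule map is a comodule isomorphism. Their proof passes through a quantum principal bundle presentation of the Heckenberger--Kolb calculi. In this paper we give a short proof that takes place inside the algebra $\Oq(G)$. Each of the two calculi is realised as a space of lowest, or highest, weight vectors for the Levi subalgebra, with differential given by a single skew-primitive element of $U_q(\mathfrak{g})$. The same element gives the connection, its twisted Leibniz rule is the bimodule property, and the bimodule map becomes multiplication by a power of~$q$.
\end{abstract}

\maketitle

\section{Introduction}

A left connection on a bimodule need not interact well with the right action. Bimodule connections \cite{DVM,Mou} are those that obey a second Leibniz rule, in which a bimodule map $\sigma$ moves one-forms past module elements. They can be tensored together, and when $\sigma$ is invertible they can be turned into right connections. For this reason they are central to quantum Riemannian geometry \cite{BM}.

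A large family of examples comes from the irreducible quantum flag manifolds $\Oq(G/L_S)$. Heckenberger and Kolb \cite{HK} showed that each of these algebras has exactly two finite-dimensional irreducible covariant first-order calculi. With respect to their direct sum, every relative line module $\E_k$ has a unique covariant connection $\nabla$ \cite{DKOSS}. Carotenuto and \'O~Buachalla \cite{CO} then proved that $\nabla$ is a bimodule connection with invertible $\sigma$. Their argument starts from auxiliary calculi on $\bigoplus_k \E_k$, constructed by $R$-matrix methods in \cite{HKdR}. It uses the results of \cite{CDO} that these give quantum principal bundles, with the zero map as a strong principal connection. To this it adds a general theorem on associated connections, and a lemma comparing the left and right spans of the horizontal forms.

In this paper we prove the theorem without any of these steps. Let $\alpha_x$ be the simple root outside $S$, and let $D$ be either $E_xK_x^{-1}$ or $F_x$, acting on $\Oq(G)$. For $b \in B := \Oq(G/L_S)$ and $e \in \E_k$, the coproduct of $D$ gives
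\begin{gather}\label{eqn:two}
D(be) = D(b)e + bD(e), \qquad D(eb) = D(e)b + q_x^{-k}eD(b).
\end{gather}
Our observation is that these are already the two axioms of a bimodule connection. The corresponding Heckenberger--Kolb calculus $\Omega$, whatever its dimension, is a $B$-sub-bimodule of $\Oq(G)$ itself, with differential $D$. Multiplication identifies both $\Omega \otimes_B \E_k$ and $\E_k \otimes_B \Omega$ with one and the same subspace of $\Oq(G)$. Under these identifications the connection is $D$, and
\[
\sigma = q_x^{-k}\,\mathrm{id},
\]
so there is nothing to check about well-definedness, covariance, or invertibility. Apart from textbook representation theory, the only result we quote is the classification of \cite{HK}, which is how the calculi are defined in \cite{CO}. Existence and uniqueness of $\nabla$ are reproved along the way.

The model for our argument is the Podle\'s sphere. There the two calculi are the line modules $\E_{\pm 2}$ \cite{Maj}, and Khalkhali, Landi, and van Suijlekom \cite{KLvS} obtained the bimodule map from multiplication in $\Oq(\mathrm{SU}_2)$, see also \cite[Example~5.23]{BM}. In higher rank the calculi are no longer line modules. We get around this with a device familiar from Borel--Weil theory, namely recording a section of an irreducible homogeneous bundle by one extremal weight component. That the quantum tangent spaces of the calculi are generated by skew-primitive elements goes back to \cite{HK}. This fact is used in \cite{CDO}, and more recently by Carotenuto, Del Donno, \'O~Buachalla, and Razzaq \cite{CDOR}, who give a general formula for $\sigma$ in terms of an adjoint action and deduce the Yang--Baxter equation. In other related work, Bhowmick, Ghosh, Krutov, and \'O~Buachalla \cite{BGKO} obtain bimodule connections as Chern connections of factorisable complex structures, and Tanisaki \cite{Tan} constructs the anti-holomorphic calculus and its twisted Dolbeault complexes from the root vectors of the nilradical. We do not use the results of these papers.

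\subsection{Summary of the paper}

Section~\ref{sec:prelim} fixes notation and recalls the definitions needed to state the theorem.

In Section~\ref{sec:main} we place the line modules and the calculi inside two graded subalgebras of $\Oq(G)$, and deduce the main result of \cite{CO} (Theorems~1.1 and~3.5 there):

\begin{Theorem}\label{thm:intro}
Let $\Oq(G/L_S)$ be an irreducible quantum flag manifold, and let $k \in \mathbb{Z}$. The covariant connection $\nabla$ of $\E_k$, and its holomorphic and anti-holomorphic parts, are bimodule connections. In all three cases the bimodule map is an isomorphism of left $\Oq(G)$-comodules.
\end{Theorem}

In Section~\ref{sec:explicit}, which is not needed for the proof, we read off formulae for the bimodule map. In particular, the constant $\theta$ of \cite[Proposition~4.5]{CO} is seen to be $q_x^{-1}$.

\section{Preliminaries}\label{sec:prelim}

In this section we collect definitions and standard facts, keeping to the conventions of \cite{CO}. All algebras are unital and over $\mathbb{C}$. We use Sweedler notation, and write $\e$ for counits and $\ant$ for antipodes.

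\subsection{Calculi and bimodule connections}

A \emph{first-order differential calculus} (fodc) over an algebra $B$ is a $B$-bimodule $\Omega$ with a derivation $\dd\colon B \to \Omega$ such that $\Omega = B\,\dd B$. An isomorphism of fodc is a bimodule isomorphism intertwining the derivations. A \emph{connection} on a $B$-bimodule $\mathcal{F}$ is a linear map $\nabla\colon \mathcal{F} \to \Omega \otimes_B \mathcal{F}$ such that
\begin{gather}\label{eqn:left}
\nabla(bf) = \dd b \otimes f + b\nabla(f), \qquad \text{for } b \in B,\ f \in \mathcal{F}.
\end{gather}
It is a \emph{bimodule connection} if there is a bimodule map $\sigma\colon \mathcal{F} \otimes_B \Omega \to \Omega \otimes_B \mathcal{F}$, necessarily unique, such that
\begin{gather}\label{eqn:right}
\nabla(fb) = \nabla(f)b + \sigma(f \otimes \dd b), \qquad \text{for } b \in B,\ f \in \mathcal{F}.
\end{gather}

Suppose that $B$ is a subalgebra of a Hopf algebra $A$, with $\Delta(B) \subseteq A \otimes B$, and put $B^+ := B \cap \ker(\e)$. By a \emph{comodule} we always mean a left $A$-comodule. A fodc is \emph{covariant} if $b\,\dd c \mapsto b_{(1)}c_{(1)} \otimes b_{(2)}\dd c_{(2)}$ is a well-defined coaction. Isomorphisms of covariant fodc are automatically comodule maps. A covariant fodc $\Omega \neq 0$ is \emph{irreducible} if no proper non-zero sub-bimodule is a subcomodule, and \emph{finite-dimensional} if $\Omega/B^+\Omega$ is finite-dimensional. A connection is \emph{covariant} if it is a comodule map.

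\subsection{Drinfeld--Jimbo quantum groups}

Let $\mathfrak{g}$ be a complex simple Lie algebra, with simple roots $\alpha_1, \dots, \alpha_l$, fundamental weights $\varpi_1, \dots, \varpi_l$, and weight lattice $\mathcal{P}$. The invariant form is scaled so that $(\alpha,\alpha) = 2$ for short roots. Fix $q \in \mathbb{R} \setminus \{-1,0,1\}$ and put $q_i := q^{(\alpha_i,\alpha_i)/2}$. The Hopf algebra $U_q(\mathfrak{g})$ has generators $E_i$, $F_i$, $K_i^{\pm 1}$, and its relations \cite[Section~6.1.2]{KS} include
\begin{gather*}
K_iE_j = q^{(\alpha_i,\alpha_j)}E_jK_i, \qquad K_iF_j = q^{-(\alpha_i,\alpha_j)}F_jK_i, \qquad [E_i,F_j] = \delta_{ij}\frac{K_i - K_i^{-1}}{q_i - q_i^{-1}}.
\end{gather*}
The $K_i$ are grouplike, while
\begin{gather}\label{eqn:coprod}
\Delta(E_i) = E_i \otimes K_i + 1 \otimes E_i, \qquad \Delta(F_i) = F_i \otimes 1 + K_i^{-1} \otimes F_i.
\end{gather}
A vector has \emph{weight} $\lambda \in \mathcal{P}$ if each $K_i$ acts on it as $q^{(\alpha_i,\lambda)}$.

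From now on $A := \Oq(G)$ is the Hopf algebra spanned by the matrix coefficients $c_{f,v}\colon X \mapsto f(Xv)$ of the finite-dimensional type-$1$ modules. The algebra $U_q(\mathfrak{g})$ acts on $A$ by $X \act a := a_{(1)}\langle a_{(2)},X\rangle$. Thus $X \act c_{f,v} = c_{f,Xv}$, and
\begin{gather}\label{eqn:action}
X \act (ac) = (X_{(1)} \act a)(X_{(2)} \act c), \qquad \Delta(X \act a) = a_{(1)} \otimes (X \act a_{(2)}).
\end{gather}
The second identity says that every $X$ acts as a comodule map.

\subsection{Quantum flag manifolds and their line modules}\label{subsec:flag}

Let $\alpha_x$ be a simple root with coefficient $1$ in the highest root, and put $S := \{1, \dots, l\} \setminus \{x\}$. Let $\Uls$ be the Hopf subalgebra generated by $E_s$, $F_s$, $K_s^{\pm 1}$, for $s \in S$, and let $\Ul$ be generated by $\Uls$ and $K_x^{\pm 1}$. The \emph{irreducible quantum flag manifold} is the algebra of invariants
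\[
B := \Oq(G/L_S) := \{b \in A \mid X \act b = \e(X)b \text{ for all } X \in \Ul\}.
\]
For $k \in \mathbb{Z}$, the \emph{relative line module} $\E_k$ is the space of $\Uls$-invariant elements of $A$ of weight $k\varpi_x$. Thus $\E_0 = B$, and $K_x$ acts on $\E_k$ as $q_x^k$.

Let $v_1, \dots, v_N$ be a weight basis of the simple module $V_{\varpi_x}$, with $v_N$ of highest weight. In the dual basis $f_1, \dots, f_N$, the vector $f_N$ is a lowest weight vector of the dual module. We have
\begin{gather}\label{eqn:z}
z_i := c_{f_i,v_N} \in \E_1, \qquad \ol{z}_i := c_{v_i,f_N} \in \E_{-1}, \qquad \e(z_N) = \e(\ol{z}_N) = 1.
\end{gather}

We need two standard facts from highest weight theory, valid because $q$ is not a root of unity (see \cite{Jan,KS}). First, $A$ is a direct sum of finite-dimensional simple $\Ul$-modules. So every $\Ul$-submodule of $A$ is the image of a $\Ul$-linear projection. Second, a non-zero weight vector in $A$ killed by all $F_s$, for $s \in S$, generates a simple $\Ul$-module, of which it is a lowest weight vector, and such a module is determined up to isomorphism by its lowest weight. The same holds for the $E_s$ and highest weights.

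\subsection{The Heckenberger--Kolb calculi}

The calculi are defined by the following classification.

\begin{Theorem}[{\cite[Theorem~7.2]{HK}}]\label{thm:HK}
The finite-dimensional irreducible covariant fodc over $\Oq(G/L_S)$ form exactly two isomorphism classes.
\end{Theorem}

These two calculi are written $\big(\Omega^{(1,0)},\del\big)$ and $\big(\Omega^{(0,1)},\adel\big)$. The \emph{Heckenberger--Kolb calculus} is $\Omega^1 := \Omega^{(1,0)} \oplus \Omega^{(0,1)}$, with $\dd := \del + \adel$.

\section{Bimodule connections from a twisted Leibniz rule}\label{sec:main}

In this section we prove Theorem~\ref{thm:intro}. We introduce two graded subalgebras of $A$, recognise the two calculi among their homogeneous components, and then read off the theorem from \eqref{eqn:two}. The two calculi are treated together, using a sign $\pm$.

\subsection{Two graded algebras}

For $\lambda \in \mathcal{P}$, define
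\begin{align*}
R^+_\lambda &:= \{a \in A \text{ of weight } \lambda \mid F_s \act a = 0 \text{ for all } s \in S\}, & D_+(a) &:= E_xK_x^{-1} \act a,\\
R^-_\lambda &:= \{a \in A \text{ of weight } \lambda \mid E_s \act a = 0 \text{ for all } s \in S\}, & D_-(a) &:= F_x \act a.
\end{align*}
By \eqref{eqn:action}, each $R^\pm_\lambda$ is a subcomodule of $A$, and $D_\pm$ is a comodule map. Moreover,
\begin{gather}\label{eqn:graded}
\E_k \subseteq R^\pm_{k\varpi_x}, \qquad R^\pm_\lambda R^\pm_\mu \subseteq R^\pm_{\lambda+\mu}, \qquad D_\pm\big(R^\pm_\lambda\big) \subseteq R^\pm_{\lambda \pm \alpha_x}.
\end{gather}
The first inclusion holds by definition, the second by \eqref{eqn:coprod}, and the third because $[E_x,F_s] = [F_x,E_s] = 0$ for $s \in S$. In particular, each $R^\pm_\lambda$ is a $B$-bimodule. Finally, \eqref{eqn:coprod} gives the twisted Leibniz rule
\begin{gather}\label{eqn:Leibniz}
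D_\pm(ac) = D_\pm(a)c + \big(K_x^{-1} \act a\big)D_\pm(c), \qquad \text{for } a,c \in A.
\end{gather}

The next lemma is a special case of Takeuchi's equivalence \cite{Tak}. We prove it directly, using the usual antipode identity from the theory of Hopf modules.

\begin{lem}\label{lem:simple}
Let $M$ be a non-zero subcomodule of $R^\pm_\lambda$.
\begin{enumerate}
\item It holds that $BM = R^\pm_\lambda$.
\item Suppose that $BM = M$, and let $\varphi\colon M \to A$ be a left $B$-linear comodule map whose values have weight $\lambda + n\alpha_x$, for some integer $n \neq 0$. Then $\varphi = 0$.
\end{enumerate}
\end{lem}

\begin{proof}
For a $\Ul$-linear map $\psi\colon A \to A$, put $\widehat{\psi}(c) := \psi(c_{(1)})\ant(c_{(2)})$, so that
\begin{gather}\label{eqn:hat}
\psi(c) = \widehat{\psi}(c_{(1)})c_{(2)}, \qquad \text{for all } c \in A.
\end{gather}
The map $\widehat{\psi}$ takes values in $B$, since for $X \in \Ul$ we have
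\begin{align*}
X \act \widehat{\psi}(c) &= \psi(X_{(1)} \act c_{(1)})\big(X_{(2)} \act \ant(c_{(2)})\big)\\
&= \psi(c_{(1)})\ant(c_{(4)})\big\langle c_{(2)}\ant(c_{(3)}),X\big\rangle = \e(X)\widehat{\psi}(c).
\end{align*}

(1) Take $0 \neq m \in M$ and $0 \neq a \in R^\pm_\lambda$. Both are lowest (for the sign $+$), or highest (for the sign $-$), weight vectors of weight $\lambda$ for $\Ul$. By the two facts in Section~\ref{subsec:flag}, there is a $\Ul$-linear map $\psi\colon A \to A$ with $\psi(m) = a$. Hence $a = \widehat{\psi}(m_{(1)})m_{(2)} \in BM$.

(2) For $m \in M$, let $\psi$ be a $\Ul$-linear projection of $A$ onto $\Ul \act m$. Using \eqref{eqn:hat} first for $m$ and then for $\varphi(m)$, we get
\[
\varphi(m) = \varphi\big(\widehat{\psi}(m_{(1)})m_{(2)}\big) = \widehat{\psi}(m_{(1)})\varphi(m_{(2)}) = \psi(\varphi(m)) \in \Ul \act m.
\]
The weights of $\Ul \act m$ lie in $\lambda + \sum_{s \in S}\mathbb{Z}\alpha_s$, which does not contain $\lambda + n\alpha_x$. So $\varphi(m) = 0$.
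\end{proof}

\begin{lem}\label{lem:mult}
For $\lambda \in \mathcal{P}$ and $k \in \mathbb{Z}$, the multiplication maps
\[
\mu_L\colon \E_k \otimes_B R^\pm_\lambda \to R^\pm_{\lambda + k\varpi_x}, \qquad \mu_R\colon R^\pm_\lambda \otimes_B \E_k \to R^\pm_{\lambda + k\varpi_x}
\]
are isomorphisms of $B$-bimodules and of comodules.
\end{lem}

\begin{proof}
Only bijectivity needs proof. The spaces $\E_{-k}\E_k$ and $\E_k\E_{-k}$ are subcomodules and left $B$-submodules of $R^\pm_0$. By \eqref{eqn:z}, each contains an element of counit $1$, and so is non-zero. By Lemma~\ref{lem:simple}(1), both equal $R^\pm_0$. Thus we can write
\begin{gather}\label{eqn:unity}
\sum_i \ol{y}_iy_i = 1 = \sum_j w_j\ol{w}_j, \qquad \text{with } y_i, w_j \in \E_k,\quad \ol{y}_i, \ol{w}_j \in \E_{-k}.
\end{gather}
The map $a \mapsto \sum_i a\ol{y}_i \otimes y_i$ is then a right inverse of $\mu_R$. It is also a left inverse: for $r \in R^\pm_\lambda$ and $e \in \E_k$ we have $e\ol{y}_i \in B$, and so $\sum_i re\ol{y}_i \otimes y_i = r \otimes e$. In the same way, $a \mapsto \sum_j w_j \otimes \ol{w}_ja$ is inverse to $\mu_L$.
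\end{proof}

\subsection{The calculi as homogeneous components}

Write $\Omega^\pm := R^\pm_{\pm\alpha_x}$.

\begin{prop}\label{prop:calculi}
The pairs $(\Omega^+,D_+|_B)$ and $(\Omega^-,D_-|_B)$ are the two calculi of Theorem~\ref{thm:HK}.
\end{prop}

\begin{proof}
Since $K_x$ acts trivially on $B$, it follows from \eqref{eqn:graded} and \eqref{eqn:Leibniz} that $D_\pm\colon B \to \Omega^\pm$ is a derivation. It is non-zero. Indeed, $D_-(\ol{z}_N) = D_+(z_N) = 0$, so that
\[
\e\big(D_-(z_i\ol{z}_N)\big) = f_i(F_xv_N), \qquad \e\big(D_+(\ol{z}_iz_N)\big) = q_x(E_xf_N)(v_i),
\]
and the vectors $F_xv_N$ and $E_xf_N$ are non-zero because $(\alpha_x,\varpi_x) \neq 0$.

We now apply Lemma~\ref{lem:simple}(1) three times. Taking $M = D_\pm(B)$ shows that $\Omega^\pm$ is a fodc, which is covariant with coaction $\Delta$. Taking for $M$ a non-zero finite-dimensional subcomodule shows that the fodc is finite-dimensional. Taking for $M$ any non-zero subcomodule that is a sub-bimodule shows that it is irreducible. Finally, $\Omega^+$ and $\Omega^-$ are not isomorphic, by Lemma~\ref{lem:simple}(2) with $n = -2$.
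\end{proof}

We therefore identify $\big(\Omega^{(0,1)},\adel\big) = (\Omega^+,D_+|_B)$ and $\big(\Omega^{(1,0)},\del\big) = (\Omega^-,D_-|_B)$. This labelling makes the $z_i$ holomorphic, as they are in \cite{CO}, although the theorem does not depend on it.

\subsection{The bimodule property}

The following statement contains Theorem~\ref{thm:intro}, together with the existence and uniqueness of $\nabla$ first proved in \cite[Theorem~4.5]{DKOSS}.

\begin{Theorem}\label{thm:main}
For every $k \in \mathbb{Z}$, the line module $\E_k$ has exactly one covariant connection with respect to each of $\Omega^{(1,0)}$, $\Omega^{(0,1)}$, and $\Omega^1$, the third being the sum of the first two. All three are bimodule connections, and their bimodule maps are isomorphisms of left $\Oq(G)$-comodules.
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:mult}, we have isomorphisms of bimodules and comodules
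\[
\E_k \otimes_B \Omega^\pm \xrightarrow{\ \mu_L\ } R^\pm_{k\varpi_x \pm \alpha_x} \xleftarrow{\ \mu_R\ } \Omega^\pm \otimes_B \E_k,
\]
and by \eqref{eqn:graded} the map $D_\pm$ sends $\E_k$ into the middle space. Define
\begin{gather}\label{eqn:def}
\nabla_\pm := \mu_R^{-1} \circ D_\pm|_{\E_k}, \qquad \sigma_\pm := q_x^{-k}\,\mu_R^{-1} \circ \mu_L.
\end{gather}
Then $\nabla_\pm$ is a comodule map, and $\sigma_\pm$ is an isomorphism of bimodules and comodules. For $b \in B$ and $e \in \E_k$, the rule \eqref{eqn:Leibniz} reads
\[
D_\pm(be) = D_\pm(b)e + bD_\pm(e), \qquad D_\pm(eb) = D_\pm(e)b + q_x^{-k}eD_\pm(b).
\]
Applying $\mu_R^{-1}$ gives
\[
\nabla_\pm(be) = D_\pm(b) \otimes e + b\nabla_\pm(e), \qquad \nabla_\pm(eb) = \nabla_\pm(e)b + \sigma_\pm\big(e \otimes D_\pm(b)\big),
\]
which are \eqref{eqn:left} and \eqref{eqn:right}. Adding the identities for the two signs, we see that $\nabla := \nabla_- + \nabla_+$ is a covariant bimodule connection for $\Omega^1$, whose bimodule map is the isomorphism $\sigma := \sigma_- \oplus \sigma_+$.

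For uniqueness, note that the difference of two covariant connections is a left $B$-linear comodule map. Composing its $\Omega^\pm$-component with $\mu_R$ gives a left $B$-linear comodule map $\E_k \to R^\pm_{k\varpi_x \pm \alpha_x}$. This vanishes by Lemma~\ref{lem:simple}(2) with $n = \pm 1$.
\end{proof}

\section{Explicit descriptions of the bimodule map}\label{sec:explicit}

In this section we derive two descriptions of $\sigma$ from \eqref{eqn:def}, to be compared with those of \cite[Section~4]{CO}.

\subsection{A global formula}

Take any elements satisfying \eqref{eqn:unity}. For $e \in \E_k$ and $\omega \in \Omega^\pm$, the inverses found in Lemma~\ref{lem:mult} give
\[
\sigma(e \otimes \omega) = q_x^{-k}\sum_i e\omega\ol{y}_i \otimes y_i, \qquad \sigma^{-1}(\omega \otimes e) = q_x^{k}\sum_j w_j \otimes \ol{w}_j\omega e,
\]
where the products are taken in $\Oq(G)$.

\subsection{A formula on the fibre}

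It was shown in \cite[Proposition~4.5]{CO} that Takeuchi's functor $\mathcal{F} \mapsto \mathcal{F}/B^+\mathcal{F}$ takes $\sigma_+$ to $\theta^k$ times the flip, for some non-zero scalar $\theta$. The following proposition recovers this, and shows that $\theta = q_x^{-1}$.

\begin{prop}
For $e \in \E_k$ and $\omega \in \Omega^1$, it holds that
\[
\sigma(e \otimes \omega) - q_x^{-k}\,\omega \otimes e \in B^+\big(\Omega^1 \otimes_B \E_k\big).
\]
\end{prop}

\begin{proof}
We may assume that $\omega \in \Omega^\pm$. After applying $\mu_R$, the claim is that $a := e\omega - \omega e$ lies in $B^+R^\pm_{k\varpi_x \pm \alpha_x}$. Since $a$ is a weight vector, $\Ul \act a = \Uls \act a$. For $Y \in \Uls$, invariance of $e$ gives $Y \act a = e(Y \act \omega) - (Y \act \omega)e$, which is killed by $\e$. Hence a $\Ul$-linear projection $\psi$ onto $\Ul \act a$ satisfies $\e \circ \widehat{\psi} = \e \circ \psi = 0$. So $\widehat{\psi}$ takes values in $B^+$, and the claim follows from $a = \widehat{\psi}(a_{(1)})a_{(2)}$.
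\end{proof}

\begin{eg}
For the Podle\'s sphere, $S$ is empty and $\alpha_x = 2\varpi_x$. Thus $R^\pm_{k\varpi_x} = \E_k$ and $\Omega^\pm = \E_{\pm 2}$, and we are back in the setting of \cite{KLvS,Maj}. Here $\theta = q^{-1}$, in agreement with \cite[Example~4.6]{CO}. The same value occurs whenever $\mathfrak{g}$ is simply laced. In types $B_n$ and $C_n$, for $n \geq 2$, the root $\alpha_x$ is long, and so $\theta = q^{-2}$.
\end{eg}

\end{document}
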